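\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\chib}{\bar{\chi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\epb}{\bar{\varepsilon}}
\newcommand{\hodge}{\underline{\omega}}
\newcommand{\ctimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
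\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\adz}{\ad^{0}\!}

\begin{document}

\title{The obstructed primes of a newform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a newform of any level and any weight at least $2$, we give a necessary and sufficient condition for the deformation problem of an absolutely irreducible residual representation to be obstructed. No residue characteristic $\ell$ is excluded. If $\ell \geq 5$ and the representation is not induced from the quadratic subfield of $\Q(\mu_\ell)$, we express the dimension of the obstruction group through the number of generators of a mod $\ell$ Hecke algebra of explicit weight and level.
\end{abstract}

\maketitle

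\section{Introduction}

Fix a newform $f=\sum a_nq^n$ of weight $k\geq 2$ and level $N$, with coefficient field $K$. To a prime $\lambda$ of $K$ of residue characteristic $\ell$ is attached a two-dimensional semisimple mod $\lambda$ representation $\rhob=\rhob_{f,\lambda}$ of $G$, the Galois group of the largest extension of $\Q$ unramified outside $N\ell\infty$. It is absolutely irreducible outside a finite set $\Red(f)$ of primes. Let $\Obs(f)$ be the set of $\lambda\notin\Red(f)$ with $H^2(G,\ad\rhob)\neq0$. For $\lambda$ in neither set, the universal deformation ring of $\rhob$ is a power series ring in three variables over the Witt vectors \cite{Mazur}.

Weston \cite{Weston1} proved that $\Obs(f)$ is finite when $k\geq3$. For such $k$ and squarefree $N>1$, the main theorem of \cite{Weston2} is the bound
\begin{equation}\label{eq:weston}
\Obs(f)\subseteq\Bigl\{\lambda \,;\, \ell\leq k+1\text{ or }\ell\mid N\varphi(N)\prod_{p\mid N/N_\omega}(p+1)\Bigr\}\cup\Cong(f),
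\end{equation}
where $N_\omega$ is the conductor of the character of $f$ and $\Cong(f)$ is the set of congruence primes. Hatley \cite{Hatley} gave a similar bound for arbitrary $N$. The partial converses in these papers all come from local obstructions. In the absence of these, $H^2(G,\ad\rhob)$ is only known to be bounded by an adjoint Selmer group, and the difficulty of comparing the two is pointed out in \cite[Section 2.2]{Weston2}. (A converse for congruence primes in weight two is stated in \cite[Proposition 4.4]{Bingol}, with a reference to Weston's papers, which contain only the other implication.) Thus a congruence prime could not in general be decided, and neither could a prime with $\ell\leq k+1$ or $\ell\mid N$.

In this paper we determine $\Obs(f)$ exactly. Let $N_0$ be the prime-to-$\ell$ part of $N$. Take the least integer $w\geq(\ell+1)^3$ for which $\det\rhob=\epb^{\,w-1}\chib$, with $\epb$ the mod $\ell$ cyclotomic character and $\chib$ unramified at $\ell$. Consider the algebra generated by the $T_p$, $p\nmid N\ell$, on cusp forms over $\bar\F_\ell$ of weight $w$, level $N_0^2$ and character $\chib$. Let $\m$ be its ideal generated by the $T_p-a_p$, and put
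\[e(f,\lambda)=\dim\m/\m^2 .\]
We call $\lambda\notin\Red(f)$ \emph{induced} if $\ell$ is odd and $\rhob\otimes\bar\F_\ell$ is induced from the quadratic subfield of $\Q(\mu_\ell)$. The following is our result for the group $G$ above; larger ramification sets are allowed in Section~\ref{s:dim}.

\begin{mainthm}
Let $f$ be any newform of weight $k\geq2$, and let $\lambda\notin\Red(f)$.
\begin{enumerate}
\item If $\ell\geq5$ and $\lambda$ is not induced, then
\[\dim H^2(G,\ad\rhob)=e(f,\lambda)-2+\#\{p\mid N\,;\,p\equiv1\bmod\ell\},\]
and $\lambda\in\Obs(f)$ if and only if $e(f,\lambda)\geq3$ or $\ell\mid\varphi(N_0)$.
\item If $\ell=3$ and $\lambda$ is not induced, then $\lambda\in\Obs(f)$ if and only if $e(f,\lambda)\geq3$ or $H^0(G_p,\ad\rhob(1))\neq0$ for some $p\mid3N$.
\item If $\ell=2$, or if $\ell=3$ and $\lambda$ is induced, then $\lambda\in\Obs(f)$.
\item If $\lambda$ is induced, then $\dim H^2(G,\ad\rhob)=c_1+c_\xi-3$, where $c_1$ and $c_\xi$ are the ranks of the two eigenspaces of a ray class group specified in Proposition~\ref{prop:ind}.
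\end{enumerate}
\end{mainthm}

Computing $e(f,\lambda)$ is linear algebra in a space whose dimension is polynomial in $N$ and $\ell$. When $k\geq3$, $\ell>k+1$ and $\ell\nmid N$, one may work instead with the eigenvalues $pa_p$ in weight $k+\ell^2+\ell$, and this weight cannot be lowered in general. We have not proved the formula of (1) at induced primes, which is why (4) has a different shape. If $\ell>k$ and $\ell\nmid N$, then $\lambda$ can be induced only for $\ell=2k-1$ or $2k-3$, since inertia at $\ell$ must have projective image of order two.

We also show that, away from $2N$ and the induced primes, every obstruction is either local or accompanied by a congruence, even if $\ell\leq k+1$ (Proposition~\ref{prop:cong}). Here congruences between $f$ and its own Galois conjugates must be counted. They are excluded from $\Cong(f)$ in \cite{Weston2,Hatley}, and with that convention (\ref{eq:weston}) fails for a form of weight $3$ and level $739$.

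Where they apply, the comparisons of deformation rings with Hecke algebras of infinite weight \cite{Bockle,BK,Deo} lead to a formula like (1) in some unspecified weight. Our task is to find the weight, with no hypothesis at $\ell$. Lower bounds for tangent spaces of mod $\ell$ Hecke algebras go back to Jochnowitz \cite{Jochnowitz}. We use Robert's observation \cite{Robert} that multiplication by $E_{\ell+1}$ twists Hecke eigenvalues on the supersingular locus. We also use Taylor--Wiles--Kisin patching of spaces of $q$-expansions, as developed in \cite{CG,Calegari}; the study of the resulting ring by adjoining the trace of Frobenius to a crystalline deformation ring appears in work of Bao \cite{Bao}. The new step is that $\ell$-power powers of $E_{\ell+1}$ produce too many eigenvectors for the patched Hecke algebra, which has codimension two, to satisfy an equation with a linear term.

Section~\ref{s:obs} contains the Galois cohomology, including (3) and (4), and the commutative algebra behind the step just described. Section~\ref{s:loc} treats the local deformation rings, and the eigenvectors are constructed in Section~\ref{s:forms}. Parts (1) and (2) are proved in Section~\ref{s:glob}. Section~\ref{s:ex} gives examples.

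\subsection*{Notation}
From now on $\lambda\notin\Red(f)$, $\Sigma$ is any finite set of primes containing those dividing $N\ell$, and $G$ is the Galois group of the largest extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Accordingly $N_0$ is the prime-to-$\ell$ part of the least common multiple of $N$ and the primes of $\Sigma$. We write $G_p$ for a decomposition group at $p$, $\ep$ for the $\ell$-adic cyclotomic character, $X(1)$ for $X\otimes\ep$, and $\adz$ for the trace zero adjoint. Dimensions of cohomology groups are written $h^i$, and the group is omitted when it is $G$. We work over the integers $\O$ of a sufficiently large finite extension of $K_\lambda$, with uniformizer $\varpi$ and residue field $\F$. For an $\O$-algebra $R$ we put $\bar R=R/\varpi$.

A \emph{twist} of $\rhob$ means some $\rhob'=\rhob\otimes\epb^{\,i}$. A weight $w$ is \emph{admissible} for $\rhob'$ if $\det\rhob'=\epb^{\,w-1}\chib$. In that case $e_w(\rhob')$ is defined like $e(f,\lambda)$, using weight $w$ and the operators $T_p-\tr\rhob'(\Frob_p)$ for $p\notin\Sigma$.

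\section{Obstructions}\label{s:obs}

\subsection{Galois cohomology}
For odd $\ell$, the global Euler characteristic formula and the Kronecker--Weber theorem give
\begin{equation}\label{eq:euler}
h^2(\adz\rhob)=h^1(\adz\rhob)-2,\qquad h^2(\F)=h^1(\F)-1=\#\{p\in\Sigma\,;\,p\equiv1\bmod\ell\}.
\end{equation}
The sum of these two numbers is $h^2(\ad\rhob)$. We say that there is a \emph{local obstruction} at $p\in\Sigma$ if $H^0(G_p,\ad\rhob(1))\neq0$, or equivalently if $H^2(G_p,\ad\rhob)\neq0$.

\begin{lemma}\label{lem:pt}
If $\ell=2$, or if $\ell=3$ and $\lambda$ is induced, then $h^2(\ad\rhob)>0$. In all other cases
\[h^2(\ad\rhob)=\dim\Sha^1_\Sigma+\sum_{p\in\Sigma}h^0(G_p,\ad\rhob(1)),\]
where $\Sha^1_\Sigma$ consists of the classes in $H^1(G,\adz\rhob(1))$ which are trivial at every $p\in\Sigma$.
\end{lemma}
\begin{proof}
By Schur's lemma $h^0(\ad\rhob(1))$ is $1$ in the first two cases and $0$ otherwise. When it is $0$, the formula is the Poitou--Tate sequence, as in \cite[Section 2.2]{Weston2}. When it is $1$, each $p\in\Sigma$ carries a local obstruction, and the same sequence gives $h^2(\ad\rhob)\geq\#\Sigma-1$. By theorems of Tate and Serre \cite{Tate}, for $\ell\leq3$ no odd absolutely irreducible two-dimensional mod $\ell$ representation is unramified outside $\ell\infty$. Hence $\#\Sigma\geq2$.
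\end{proof}

\begin{proposition}\label{prop:ind}
Let $\ell$ be odd and let $\rhob=\Ind_F^{\Q}\phi$ for a quadratic field $F$. Let $L/F$ be the cyclic extension cut out by $\xi=\phi/\phi'$, where $\phi'$ is the conjugate of $\phi$. Let $C$ be the Galois group of the largest abelian extension of $L$ of exponent $\ell$ unramified outside $\Sigma$. Write $c_1$ and $c_\xi$ for the dimensions of the trivial and $\xi$-eigenspaces of $\Gal(L/F)$ on $C\otimes\F$. Then $h^2(\ad\rhob)=c_1+c_\xi-3$.
\end{proposition}
\begin{proof}
We have $\ad\rhob=\Ind_F^{\Q}1\oplus\Ind_F^{\Q}\xi$, and $[L:F]$ is prime to $\ell$. Shapiro's lemma and inflation--restriction give $h^1(\ad\rhob)=c_1+c_\xi$. Now use (\ref{eq:euler}).
\end{proof}

By class field theory $C$ is a ray class group of $L$ modulo $\ell$th powers. This proves parts (3) and (4) of the Theorem.

\subsection{Ideals of codimension two}

\begin{lemma}\label{lem:ca}
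Let $(P,\m_P)$ be a Cohen--Macaulay local ring of multiplicity $\mu$ whose associated graded ring $\gr P$ is a domain. Let $J\subseteq I$ be ideals with $P/I$ Cohen--Macaulay of dimension $\dim P-2$. If $I/J$ cannot be generated by $\mu$ elements, then $J\subseteq\m_P^2$.
\end{lemma}
\begin{proof}
Suppose that $x\in J$ and $x\notin\m_P^2$. The initial form of $x$ is a non-zero-divisor of degree one in $\gr P$. Hence $P/x$ is Cohen--Macaulay of dimension $\dim P-1$ and multiplicity $\mu$. The exact sequence
\[0\to I/(x)\to P/x\to P/I\to0\]
shows that $I/(x)$ is a maximal Cohen--Macaulay $P/x$-module of multiplicity at most $\mu$. The number of generators of a maximal Cohen--Macaulay module is at most its multiplicity. So the quotient $I/J$ of $I/(x)$ is generated by $\mu$ elements, a contradiction.
\end{proof}

\section{Local invariants}\label{s:loc}

Let $\ell$ be odd and let $\psi$ be the Teichm\"uller lift of $\det\rhob$. For $p\in\Sigma$ let $R_p$ be the universal $\O$-algebra for liftings of $\rhob|_{G_p}$ of determinant $\psi$. Another choice of determinant gives the same ring, since a character congruent to $1$ has a unique square root congruent to $1$.

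For $p\neq\ell$ the ring $R_p$ is reduced, flat over $\O$ and equidimensional of dimension $4$ \cite[Theorem 2.5]{Shotton}. If there is no local obstruction at $p$, then $R_p$ is a power series ring over $\O$, in $3$ variables if $p\neq\ell$ and in $6$ variables if $p=\ell$. It remains to describe the singular case at $\ell$.

\begin{lemma}\label{lem:loc}
Suppose that $\ell\geq5$ and that there is a local obstruction at $\ell$. Then $\bar R_\ell$ is a hypersurface of dimension $6$ and multiplicity $2$, and $\gr\bar R_\ell$ is a domain. Moreover some twist of $\rhob$ has Serre weight $\ell-1$.
\end{lemma}
\begin{proof}
All cohomology in this proof is that of $G_\ell$. As $\epb$ and $\epb^2$ are non-trivial, every element of $H^0(\ad\rhob(1))$ has trace and determinant zero. A linear space of nilpotent $2\times2$ matrices has dimension at most one, so this group is spanned by one nilpotent $\nu$. If $G_\ell$ acts on $\ker\nu$ by $\phi$, then it acts on $\rhob/\ker\nu$ by $\phi\epb$. A twist of $\rhob$ therefore has the shape $\left(\begin{smallmatrix}\epb^{\ell-2}&*\\0&1\end{smallmatrix}\right)$ on inertia, and so has Serre weight $\ell-1$.

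We have $h^2(\adz\rhob)=1$, so that $\bar R_\ell=\F[[x_1,\dots,x_7]]/(\Phi)$ with $\Phi$ of order at least two. Up to a non-zero scalar, the quadratic part of $\Phi$ is the obstruction $c\mapsto[c,c]\in H^2(\adz\rhob)$ to extending a first order lifting to second order. The associated bilinear form sends $(c,c')$ to the Tate pairing of $[\nu,c]$ with $c'$. Its rank is thus the rank of the map
\[H^1(\adz\rhob)\to H^1(\adz\rhob(1))\]
induced by $[\nu,\,\cdot\,]$. On coefficients this map has kernel $\epb^{-1}$, cokernel $\epb^2$, and a two-dimensional image $W$ containing $\nu$. Since $H^2(\epb^{-1})=H^0(\epb^2)=0$, the rank is
\[h^1(W)=2+h^0(W)+h^2(W)\geq3 .\]
A quadratic form of rank at least three is irreducible, and the lemma follows.
\end{proof}

\section{Modular forms modulo $\ell$}\label{s:forms}

In this section and the next we assume:
\begin{equation}\label{eq:hyp}
\text{$\ell$ is odd, $\lambda$ is not induced, and if $\ell=3$ there is no local obstruction.}
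\end{equation}
In particular $\rhob$ remains absolutely irreducible over $\Q(\mu_\ell)$.

Let $s_p$ be the Swan conductor of $\rhob$ at $p$, and put $M=\prod_{p\in\Sigma,\,p\neq\ell}p^{2+s_p}$. If a newform $h$ gives rise to a twist of $\rhob$, then the exponent of $p\mid M$ in its level is $2+s_p-d_p$, where $d_p$ is the degree of its Euler factor at $p$ \cite{Carayol}. It follows that $M\mid N_0^2$. It also follows that, on the $(d_p+1)$-dimensional space of $p$-oldforms of $h$ with exponent $2+s_p$, the eigenvalues of $U_p$ are $0$ and $d_p$ further numbers, which are $\ell$-adic units. If $\ell=3$, then $3\nmid\varphi(M)$ by (\ref{eq:hyp}), and $M\geq4$ by the theorem of Serre used in Lemma~\ref{lem:pt}.

\subsection{Filtrations}
Let $S_w$ be the space of Katz cusp forms over $\F$ of weight $w$, level $M$ and character $\chib$, viewed inside $\F[[q]]$. Multiplication by the Hasse invariant $A$, which has simple zeros at the supersingular points, gives $S_w\subseteq S_{w+\ell-1}$. The least weight $\fil(h)$ in which a non-zero cusp form $h$ occurs is positive. We use the following properties of $\theta=q\,d/dq$, which hold in any level prime to $\ell$; see \cite{Katz} and \cite[Section 3]{Edixhoven}.
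\begin{itemize}
\item $\theta S_w\subseteq S_{w+\ell+1}$, and $T_p\theta=p\,\theta T_p$ for $p\neq\ell$.
\item If $\ell\nmid\fil(h)$, then $\fil(\theta h)=\fil(h)+\ell+1$.
\item The kernel of $\theta$ consists of the forms $h(q^\ell)$. The map $h\mapsto h(q^\ell)$ multiplies filtrations by $\ell$, and commutes with the diamond operators and the $T_p$ for $p\neq\ell$.
\end{itemize}
Here and below $T_p$ means $U_p$ when $p$ divides the level.

\begin{lemma}\label{lem:E}
There is a modular form $E$ over $\F$ of weight $\ell+1$, level $M$ and trivial character with the following properties. For every non-zero $h\in S_w$ one has $\fil(Eh)=\fil(h)+\ell+1$. If $m\geq0$, $\ell^m\mid n$ and $p\neq\ell$, then
\begin{equation}\label{eq:E}
T_p(E^nh)-p^nE^n\,T_ph\in S_{w+n(\ell+1)-\ell^m(\ell-1)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $\hodge$ be the Hodge bundle. Under the Kodaira--Spencer isomorphism, the derivative of $A$ is a nowhere vanishing section $B$ of $\hodge^{\ell+1}$ on the supersingular locus. An isogeny $\phi$ of degree $p\neq\ell$ satisfies $\phi^*A=A$ and $\phi^*B=pB$; see \cite{Robert} and \cite[Section 7]{Edixhoven}. Let $E$ be a form of trivial character extending $B$. For $\ell\geq5$ a multiple of $E_{\ell+1}$ will do. For $\ell=3$ an extension to $X_1(M)$ exists because $H^1(X_1(M),\hodge^2)=0$, and we average it over the diamond operators. As $E$ and $A$ have no common zero, the assertion on filtrations follows.

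Away from the cusps, the correspondence defining $T_p$ is finite \'etale over the modular curve. If $\phi$ is its universal isogeny, then $\phi^*E\equiv pE$ modulo $A$. Since we are in characteristic $\ell$, this gives $\phi^*E^n\equiv p^nE^n$ modulo $A^{\ell^m}$. Multiply by $\phi^*h$ and take the trace. We find that the left side of (\ref{eq:E}) is divisible by $A^{\ell^m}$, as claimed.
\end{proof}

\subsection{Eigenvectors}\label{s:eig}
By \cite[Theorem 2.1]{Ribet} and \cite[Theorems 3.4 and 4.5]{Edixhoven}, some twist of $\rhob$ arises in level prime to $\ell$ and weight at most $\ell+1$, and each twist arises in its Serre weight. Removing the Euler factors at the primes dividing $M$, we obtain a form
\[g=q+\cdots\in S_\kappa,\qquad1\leq\kappa=\fil(g)\leq\ell+1,\]
which is killed by $U_p$ for $p\mid M$ and is an eigenvector of the $T_p$ for $p\notin\Sigma$. Its Galois representation $\rhob_g$ is a twist of $\rhob$. In the situation of Lemma~\ref{lem:loc} we may take $\kappa=\ell-1$. If $\ell\nmid N$ and $\ell>k$, we may take $\kappa=k$ and $\rhob_g=\rhob$.

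Put $\bar S_w=S_w/(S_w\cap\ker\theta)$. Let $\m_j$ be the ideal generated by the operators $T_p-p^ja_p(g)$ for $p\neq\ell$.

\begin{proposition}\label{prop:eig}
In each of the following cases $\dim\,(\bar S_b/\bar S_a)[\m_j]\geq t$.
\[
\begin{array}{c|c|c|c|c|c}
&\text{hypothesis}&j&a&b&t\\ \hline
\mathrm{(i)}&2\leq\kappa\leq\ell-1&1&\kappa+2\ell&\kappa+\ell^2+\ell&2\\
\mathrm{(ii)}&\text{none}&1&\kappa+2\ell^2&\kappa+\ell^3+\ell^2&2\\
\mathrm{(iii)}&2\leq\kappa\leq\ell-1,\ \ell\geq5&3&\kappa+2\ell^2+4\ell&\kappa+\ell^3+\ell^2+2\ell+2&3
\end{array}
\]
\end{proposition}
\begin{proof}
Let $n$ be $1$, $2\ell-1$ or $2\ell+1$ respectively, so that $n\equiv j\pmod{\ell-1}$. The form $E^ng(q^\ell)$ has filtration $c=\ell\kappa+n(\ell+1)$. In each case $a<c<b$, the three numbers are congruent modulo $\ell-1$, and $\ell\nmid c$. Applying $\theta$, we see that $E^ng(q^\ell)$ is non-zero in $\bar S_c/\bar S_{c-\ell+1}$. By (\ref{eq:E}) with $m=0$, it is killed there by $\m_j$. Thus $\m_j$ lies in the support of $\bar S_c/\bar S_a$, and
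\[(\bar S_c/\bar S_a)[\m_j]\neq0 .\]
It now suffices to find $t-1$ forms $h\in S_b$ with $\m_jh\subseteq S_a$ for which the numbers $\fil(\theta h)$ are distinct and exceed $c+\ell+1$. Indeed, such forms are linearly independent in $\bar S_b/\bar S_c$. Note that $\theta$ commutes with multiplication by $E^\ell$, and that no $\theta^ig$ vanishes.

In case (i) take $h=E^\ell g$. Then $\m_1h\subseteq S_a$ by (\ref{eq:E}) with $m=1$. Since $\fil(h)=b$ is prime to $\ell$, we have $\fil(\theta h)=b+\ell+1$.

In case (ii) take $h=E^{\ell^2}g$. Then $\m_1h\subseteq S_a$ by (\ref{eq:E}) with $m=2$, and
\[\fil(\theta h)>\ell^3+\ell^2\geq3\ell^2+3\ell\geq\ell\kappa+2\ell^2+2\ell=c+\ell+1 .\]

In case (iii) take $h_1=E^{3\ell}g$ and $h_2=E^{\ell^2}\theta^2g$. By (\ref{eq:E}) with $m=1$ and $m=2$, we have $\m_3h_1\subseteq S_a$ and $\m_3h_2\subseteq S_{\kappa+2\ell^2+2\ell+2}\subseteq S_a$. The filtration $\kappa+3\ell^2+3\ell$ of $h_1$ exceeds $c$ and is prime to $\ell$. Hence
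\[c+\ell+1<\fil(\theta h_1)\leq3\ell^2+5\ell<\ell^3+\ell^2<\fil(\theta h_2).\qedhere\]
\end{proof}

\section{Global results}\label{s:glob}

We keep the assumption (\ref{eq:hyp}). The constructions of Sections~\ref{s:hecke} and~\ref{s:patch} apply to any twist of $\rhob$. There we denote the chosen twist again by $\rhob$, and all weights are admissible for it. Let $\chi$ be the Teichm\"uller lift of $\chib$.

\subsection{Hecke algebras}\label{s:hecke}
Let $Q$ be a finite set of primes $v\notin\Sigma$ such that $v\equiv1\pmod\ell$ and $\rhob(\Frob_v)$ has distinct eigenvalues $\alpha_v,\beta_v$. We also write $Q$ for the product of these primes. Let $\Delta_Q$ be the largest $\ell$-quotient of $(\Z/Q\Z)^\times$. Let $R_Q$ be the universal ring for deformations of $\rhob$ of determinant $\psi$ unramified outside $\Sigma\cup Q$, and put $R=R_\emptyset$. The embedding dimension of $\bar R$ is $h^1(\adz\rhob)$.

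For $w\geq2$ consider the cusp forms over $\O$ of weight $w$ and level $MQ$ on which $(\Z/M\Z)^\times$ acts by $\chi$ and $(\Z/Q\Z)^\times$ acts through $\Delta_Q$. Let $H_{w,Q}$ be the direct summand on which the operators
\[T_p-\tr\rhob(\Frob_p)\quad(p\nmid MQ\ell),\qquad U_p\quad(p\mid M),\qquad U_v-\alpha_v\quad(v\in Q)\]
are nilpotent modulo $\varpi$. No condition is imposed on $T_\ell$. Define $V_{w,Q}$ in the same way, for any $w$, using Katz forms over $\F$.

Let $\T_{w,Q}$ be the algebra generated on $H_{w,Q}$ by all Hecke operators, including $T_\ell$. The $q$-expansion pairing identifies it with $\Hom(H_{w,Q},\O)$. By the choice of $M$, each newform contributes at most one dimension to $H_{w,Q}$. Thus $\T_{w,Q}$ is reduced, and $U_p=0$ in it for $p\mid M$.

Twisting the Galois representation over $\T_{w,Q}$ by a character congruent to $1$, we give it determinant $\psi$ and obtain a map $R_Q\to\T_{w,Q}$. As in \cite[Sections 2.8 and 3.3]{DDT}, the action of inertia at $Q$ makes this a map of $\O[\Delta_Q]$-algebras, and its image is generated by $\Delta_Q$ and the $T_p$ for $p\neq\ell$. Let $\A_{w,Q}$ be the image of $R_Q$ in $\T_{w,Q}/\varpi$, and put $\A_w=\A_{w,\emptyset}$.

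Let $w'$ be the largest integer with $w'\leq w/\ell$ and $w'\equiv w\pmod{\ell-1}$. We call $w\geq3$ \emph{good} if $w'\neq1$ or $\rhob$ is ramified at $\ell$.

\begin{lemma}\label{lem:free}
Let $w\geq2$.
\begin{enumerate}
\item $\T_{w,Q}$ is free over $\O[\Delta_Q]$ with coinvariants $\T_{w,\emptyset}$, and $\T_{w,Q}/\varpi$ is dual to $V_{w,Q}$.
\item $\A_{w,Q}$ is dual to $V_{w,Q}/(V_{w,Q}\cap\ker\theta)$.
\item If $w$ is good, then $\A_{w,Q}$ is a free direct summand of the $\F[\Delta_Q]$-module $\T_{w,Q}/\varpi$, with coinvariants $\A_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Sylow $\ell$-subgroup $\Delta$ of $(\Z/MQ\Z)^\times$ acts freely on $X=X_1(MQ)_\F$. Indeed, the N\'eron polygons at the cusps have no automorphism of order $\ell$, and neither do elliptic curves if $\ell\geq5$. If $\ell=3$, then $\Delta$ acts trivially on the level $M$ structure, and an automorphism of an elliptic curve fixing a point of order $M\geq4$ is trivial.

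Let $\mathcal L$ be the sheaf of cusp forms of weight $w$. The Hochschild--Serre spectral sequence for $X\to X/\Delta$ gives Hecke equivariant isomorphisms
\[H^{i+2}(\Delta,H^0(X,\mathcal L))\cong H^i(\Delta,H^1(X,\mathcal L))\qquad(i\geq1).\]
The group $H^1(X,\mathcal L)$ is zero for $w\geq3$ and Eisenstein for $w=2$. So the $\rhob$-part of $H^0(X,\mathcal L)$ is free over $\F[\Delta]$. It is the reduction of the corresponding space over $\O$, which is therefore free over $\O[\Delta]$. Taking invariants under the $\ell$-part of $(\Z/M\Z)^\times$ and passing to a direct summand, we find that $H_{w,Q}$ is free over $\O[\Delta_Q]$ and reduces to $V_{w,Q}$.

By duality, the coinvariants of $\T_{w,Q}$ form the Hecke algebra of $H_{w,Q}^{\Delta_Q}$. No form in this space is new at any $v\in Q$, because $\alpha_v\neq\beta_v$. This algebra and $\T_{w,\emptyset}$ are thus both the ring generated by $R$ and $T_\ell$ on the same set of newforms.

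(2) The ring $\A_{w,Q}$ contains $T_n$ for $\ell\nmid n$, so its orthogonal complement in $V_{w,Q}$ lies in $\ker\theta$. Conversely, $\ker\theta$ is stable under $\A_{w,Q}$ and the coefficient $a_1$ vanishes on it.

(3) By (2) and the description of $\ker\theta$, the quotient of $\T_{w,Q}/\varpi$ by $\A_{w,Q}$ is dual to $V_{w',Q}$. This is free over $\F[\Delta_Q]$ if $w'\geq2$, by (1), and it is zero if $w'\leq0$. It is also zero if $w'=1$, since Katz eigenforms of weight one have Galois representations unramified at $\ell$ \cite{Wiese}. Hence $\A_{w,Q}$ is a free direct summand. Its coinvariants therefore inject into $\T_{w,\emptyset}/\varpi$, with image $\A_w$.
\end{proof}

\subsection{Patching}\label{s:patch}
Put $r=h^1(\adz\rhob(1))$ and $d=r+4\#\Sigma-1$, and define
\[D=\Bigl(\widehat{\bigotimes}_{p\in\Sigma,\,p\neq\ell}R_p\Bigr)[[x_1,\dots,x_{r+\#\Sigma-2}]],\qquad R_\infty=R_\ell\ctimes D .\]
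By Section~\ref{s:loc}, $\dim\bar D=d-4$ and $\dim\bar R_\infty=d+2$.

\begin{proposition}\label{prop:patch}
Let $a\leq b$ be good weights with $\A_a\neq0$. There are a surjection $\bar R_\infty\to\bar R$ and ideals $I_b\subseteq I_a$ of $\bar R_\infty$ such that, for $w=a,b$:
\begin{enumerate}
\item $\bar R_\infty/I_w$ is Cohen--Macaulay of dimension $d$, and $\bar R/I_w\bar R=\A_w$;
\item if $\ell\geq5$, then $I_w=J_w\bar R_\infty$ for an ideal $J_w$ of $\bar R_\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let a superscript $\square$ denote the addition of framings at $\Sigma$, which adjoins $4\#\Sigma-1$ formal variables. We use \cite[Proposition 3.2.5]{Kisin2}, whose extra condition for $\ell=5$ always holds over $\Q$. For every $n$ it provides a set $Q_n$ as in Section~\ref{s:hecke}, consisting of $r$ primes congruent to $1$ modulo $\ell^n$, such that
\begin{equation}\label{eq:tw}
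H^1(G,\adz\rhob(1))\hookrightarrow\bigoplus_{v\in Q_n}H^1(G_v,\adz\rhob(1)),
\end{equation}
and such that $R^\square_{Q_n}$ is a quotient of $R_\infty$, compatibly with the maps from the rings $R_p$. The framing variables and generators of $\Delta_{Q_n}$ make $R_{Q_n}^\square$ an algebra over $\Lambda=\O[[y_1,\dots,y_d]]$. Put $\aaa=(y_1,\dots,y_d)$.

In view of Lemma~\ref{lem:free}(1), the patching construction \cite[Proposition 3.3.1]{Kisin2} applies. We carry it out for the two weights at once, keeping track of the operators $T_\ell$. It yields a $\Lambda$-algebra $R'$, which is a quotient of $R_\infty$ with $R'/\aaa=R$, and $R'$-algebras $\T_{w,\infty}$, which are finite free over $\Lambda$ with $\T_{w,\infty}/\aaa=\T_{w,\emptyset}$. The ring $\T_{w,\infty}$ is an inverse limit of quotients of the rings $\T^\square_{w,Q_n}$ by open ideals of $\Lambda$.

Let $\A_{w,\infty}=\bar R_\infty/I_w$ be the image of $R'$ in $\T_{w,\infty}/\varpi$. By Lemma~\ref{lem:free}(3), the formation of this image commutes with reduction modulo ideals of $\Lambda$ at each finite level. Hence $\A_{w,\infty}$ is finite free over $\Lambda/\varpi$, and $\A_{w,\infty}/\aaa=\A_w$. This proves (1). We have $I_b\subseteq I_a$ because $V_{a,Q_n}\subseteq V_{b,Q_n}$.

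(2) Consider the liftings of $\rhob|_{G_\ell}$ which, once twisted to have determinant $\ep^{w-1}\chi$, are crystalline with Hodge--Tate weights $0,w-1$. By \cite{Kisin1} they are classified by a reduced $\O$-flat quotient $R^{\mathrm{cr}}$ of $R_\ell$, equidimensional of dimension $5$ and with regular generic fiber, and the trace of the crystalline Frobenius is an element $\tau\in R^{\mathrm{cr}}[1/\ell]$. The values of $\tau$ are integral by weak admissibility, so $\tau$ is integral over $R^{\mathrm{cr}}$ \cite[Proposition 7.3.6]{deJong}. The ring
\[\widetilde R=R^{\mathrm{cr}}[\tau]\ctimes D\]
is then reduced, $\O$-flat and equidimensional of dimension $d+1$.

The ring $\T^\square_{w,Q_n}$ is reduced and $\O$-flat, and its eigenforms have level prime to $\ell$. By \cite{Scholl}, the map to it from $R_\ell$ factors through $R^{\mathrm{cr}}$ and sends $\tau$ to the product of $T_\ell$ with an element of $\Delta_{Q_n}$. So $\widetilde R$ surjects onto each $\T^\square_{w,Q_n}$, and hence onto $\T_{w,\infty}$. We claim that
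\begin{equation}\label{eq:RT}
\widetilde R\cong\T_{w,\infty}.
\end{equation}

Since $\T_{w,\infty}$ is finite free over $\Lambda$, its spectrum is a union of irreducible components of $\Spec\widetilde R$. We must show that every component $Z$ occurs. As $\O$ is large, $Z$ is given by a choice of one component of $R^{\mathrm{cr}}$ and one of each $R_p$ with $p\neq\ell$. By \cite[Theorem 4.2.1]{EGPZ}, an odd $\rhob$ which is absolutely irreducible over $\Q(\mu_\ell)$ has a characteristic zero lift $\rho$, unramified outside $\Sigma$, which lies on any prescribed local components of this kind. (The exception there for $\ell=5$ does not arise over $\Q$.) We normalize $\rho$ to have determinant $\ep^{w-1}\chi$.

For $\ell\geq5$, every odd irreducible two-dimensional $\ell$-adic representation of $G$ which is potentially semistable at $\ell$ with distinct Hodge--Tate weights is modular up to twist. See \cite[Theorem 1.0.4]{Pan}; the case we need is due to Kisin, Emerton, Pa\v{s}k\=unas and Hu--Tan. Thus $\rho$ comes from a newform of weight $w$ and level dividing $M$. It defines a point $x$ of $\Spec\T_{w,\emptyset}$, and so a point of $\Spec\T_{w,\infty}$ lying on $Z$.

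The local components of a cuspidal representation are generic, so $H^2(G_p,\adz\rho)=0$ for $p\neq\ell$ (see \cite[Section 3]{Weston1}). Hence $\widetilde R$ is regular at $x$, and $Z$ is the only component through $x$. Therefore $Z\subseteq\Spec\T_{w,\infty}$, which proves (\ref{eq:RT}).

By (\ref{eq:RT}), the map $\bar R_\infty\to\T_{w,\infty}/\varpi$ is obtained from $\bar R_\ell\to R^{\mathrm{cr}}[\tau]/\varpi$ by the flat base change $\bar R_\ell\to\bar R_\ell\ctimes_\F\bar D$. We may thus take $J_w$ to be the kernel of $\bar R_\ell\to R^{\mathrm{cr}}[\tau]/\varpi$.
\end{proof}

\subsection{The dimension of the obstruction group}\label{s:dim}
We return to $\rhob=\rhob_{f,\lambda}$.

\begin{theorem}\label{thm:main}
Assume (\ref{eq:hyp}). For every admissible $w\geq(\ell+1)^3$,
\[h^2(\adz\rhob)=e_w(\rhob)-2 .\]
Suppose further that $\ell\nmid N$, that $\ell>k$, and that there is no local obstruction at $\ell$. Then the formula holds for every admissible $w\geq k+2(\ell^2-1)$, and also
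\[h^2(\adz\rhob)=e_{k+\ell^2+\ell}(\rhob(1))-2 .\]
\end{theorem}

The further hypotheses hold if $k\geq3$, $\ell>k+1$ and $\ell\nmid N$, by \cite[Section 3.4]{Weston2}.

\begin{proof}
For any twist $\rhob'$ and admissible $w\geq2$, the local Hecke algebra defining $e_w(\rhob')$ is generated by the traces of a deformation of $\rhob'$ with constant determinant. Hence $e_w(\rhob')\leq h^1(\adz\rhob)$. By (\ref{eq:euler}), we must prove the opposite inequality.

We choose $g$ as in Section~\ref{s:eig}, and a case of Proposition~\ref{prop:eig}, as follows. For the first assertion we use (ii) if there is no local obstruction at $\ell$, and (iii) with $\kappa=\ell-1$ if there is one. For the other assertions we use (i) with $\kappa=k$ and $\rhob_g=\rhob$. By Section~\ref{s:loc}, in every case $\bar R_\ell$ is Cohen--Macaulay of multiplicity $t-1$ and $\gr\bar R_\ell$ is a domain.

Apply Sections~\ref{s:hecke} and~\ref{s:patch} to the twist $\rhob_g(j)$. The weights $a$ and $b$ are good. Indeed, $w'\geq3$ whenever $w\geq\ell^2+\ell$, which leaves only $a$ in case (i). There $2\leq\kappa\leq\ell-1$, so every twist of $\rhob_g$ is ramified at $\ell$ by \cite[Theorems 2.5 and 2.6]{Edixhoven}. Also $\A_a\neq0$, because $\theta^jg\in S_a$. Let $I_b\subseteq I_a$ be as in Proposition~\ref{prop:patch}.

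By Lemma~\ref{lem:free}(2), the kernel of $\A_b\to\A_a$ is dual to the localization of $\bar S_b/\bar S_a$ at $\m_j$. By Proposition~\ref{prop:eig} it needs at least $t$ generators. It is a quotient of $I_a/I_b$, which therefore also needs at least $t$ generators. We claim that $I_b$ lies in the square of the maximal ideal of $\bar R_\infty$.

If there is no local obstruction at any prime, then $\bar R_\infty$ is regular of dimension $d+2$, and the claim is Lemma~\ref{lem:ca} with $\mu=1$. Otherwise $\ell\geq5$, and $I_w=J_w\bar R_\infty$ for $w=a,b$. The map $\bar R_\ell\to\bar R_\infty$ is faithfully flat, with closed fiber $\bar D$ of dimension $d-4$. Hence $J_b\subseteq J_a$, the ring $\bar R_\ell/J_a$ is Cohen--Macaulay of dimension $4$, and $J_a/J_b$ needs at least $t$ generators. The claim now follows from Lemma~\ref{lem:ca} for $P=\bar R_\ell$.

Consequently $\A_b=\bar R/I_b\bar R$ has the same embedding dimension as $\bar R$, namely $h^1(\adz\rhob)$. Since $M\mid N_0^2$, this gives $e_b(\rhob_g(j))\geq h^1(\adz\rhob)$. In case (i) this is the last assertion of the theorem.

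Finally, choose $i$ with $1\leq i\leq\ell-1$ and $\rhob_g(j+i)=\rhob$. The operators $\theta^i$ and $\theta$ have the same kernel. So the Hecke algebra of the subspace $\theta^iV_{b,\emptyset}$ of $S_{b+i(\ell+1)}$ is isomorphic to $\A_b$. Therefore $e_w(\rhob)\geq h^1(\adz\rhob)$ for every admissible $w\geq b+i(\ell+1)$. In all cases
\[b+i(\ell+1)\leq\ell^3+2\ell^2+3\ell<(\ell+1)^3 .\]
In case (i) we have $i=\ell-2$ and $b+i(\ell+1)=k+2(\ell^2-1)$.
\end{proof}

Part (1) of the Theorem of the introduction follows from Theorem~\ref{thm:main} and (\ref{eq:euler}). So does part (2) when there is no local obstruction; when there is one, $\lambda\in\Obs(f)$ by Lemma~\ref{lem:pt}.

We end the section by relating obstructions to congruences in weight $k$ itself. No inequality between $\ell$ and $k$ is needed.

\begin{proposition}\label{prop:cong}
Suppose that $\ell\nmid2N$, that $\lambda$ is not induced, and that there is no local obstruction. If $h^2(\ad\rhob)>0$, then $\rhob$ also arises from a newform $f'\neq f$ of the same weight, level and character. The form $f'$ may be a Galois conjugate of $f$.
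\end{proposition}
\begin{proof}
No prime of $\Sigma$ is $1$ modulo $\ell$, so $f$ has character $\chi$ and contributes to $H_{k,\emptyset}$. By Lemma~\ref{lem:pt}, $\Sha^1_\Sigma\neq0$. By (\ref{eq:tw}), some element of $\Sha^1_\Sigma$ is non-trivial at a prime $v\in Q_1$. Adding $v$ to $\Sigma$ then lowers the dimension of $\Sha^1$, while $h^0(G_v,\adz\rhob(1))=1$. By Lemma~\ref{lem:pt} and (\ref{eq:euler}), $h^1(\adz\rhob)$ does not increase. Thus every first order deformation classified by $R_{\{v\}}$ is unramified at $v$, and
\[\F[\Delta_{\{v\}}]\to\T_{k,\{v\}}/\varpi\]
is zero on cotangent spaces. If $H_{k,\emptyset}$ had rank one, this map would be an isomorphism by Lemma~\ref{lem:free}(1), which is absurd. So a second newform $f'$ contributes to $H_{k,\emptyset}$.

A prime at which the level of a newform exceeds the conductor of $\rhob$ carries a local obstruction \cite[proof of Theorem 2]{Hatley}. Hence $f$ and $f'$ have the same level.
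\end{proof}

\section{Examples}\label{s:ex}

\subsection{Weight $12$, level $1$}
We show that the weight $k+\ell^2+\ell$ in Theorem~\ref{thm:main} cannot be lowered. Take $f=\Delta$ and $\ell=13$. The image of $\rhob$ contains $\mathrm{SL}_2(\F_{13})$. As $a_{13}=-577738\equiv8$ is a unit whose square is not $1$, there is no local obstruction at $13$. The theorem therefore gives $e_{194}(\rhob(1))\geq2$.

Let $M_w$ be the space of all mod $13$ forms of weight $w$ and level one. Each quotient $M_w/M_{w-12}$ has dimension at most one. Multiplication by $E_{14}$ embeds it in the quotient of weight $w+14$, and multiplies the eigenvalue of $T_p$ by $p$. The quotients of weights $0,4,6,8,10$ are Eisenstein, and those of weights $12$ and $156$ are spanned by $\Delta$ and $\Delta(q^{13})$. These weights represent all even classes modulo $14$.

It follows that $\rhob(1)$ occurs only in quotients of weight $w\equiv26$ or $170\pmod{168}$. Since $M_2=0$, its generalized eigenspace has dimension at most two in every weight $w<194$. Thus $e_w(\rhob(1))\leq1$ for these $w$, and the formula fails.

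\subsection{Weight $3$, levels $79$ and $739$}
Let $N$ be $79$ or $739$. The field $F=\Q(\sqrt{-N})$ has class number $5$. Its class group is generated by a prime $\mathfrak q$, of norm $2$ or $11$ respectively, and $\mathfrak q^5=(\alpha)$ with
\[\alpha=\frac{7+\sqrt{-79}}2\qquad\text{or}\qquad\alpha=\frac{427+25\sqrt{-739}}2 .\]
There are five Hecke characters $\Psi$ of $F$ of conductor $1$ with $\Psi((x))=x^2$, one for each choice of the fifth root $\Psi(\mathfrak q)$ of $\alpha^2$. They give five newforms of weight $3$, level $N$ and character $\eta=\left(\frac{\cdot}{N}\right)$. These are Galois conjugate, because $X^5-\alpha^2$ is irreducible over $F$. Let $f$ be one of them, let $\lambda\mid5$, and let $\Sigma=\{5,N\}$.

The prime $5$ splits in $F$, and $\rhob=\Ind_F^\Q\phi$ for a quadratic character $\phi$ ramified at exactly one prime above $5$. In Proposition~\ref{prop:ind} we have $L=F(\sqrt5)$. In particular $\lambda$ is an induced prime. The representation $\ad\rhob$ is the sum of the four characters of $\Gal(L/\Q)$. Since $\epb$ has order $4$ on inertia at $5$, and $N\equiv-1\pmod5$ splits in $\Q(\sqrt5)$, there is no local obstruction.

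We compute $C$. The primes of $L$ above $N$ have norm $N\not\equiv1\pmod5$, so they do not contribute. The fields $\Q(\sqrt5)$, $\Q(\sqrt{-395})$ and $\Q(\sqrt{-3695})$ have class numbers $1$, $8$ and $72$, so the $\xi$-part of the $5$-class group of $L$ is trivial. At each of the two primes of $L$ above $5$, the $\xi$-part of the local units modulo fifth powers is one-dimensional, and is generated by the global unit $(1+\sqrt5)/2$. Therefore $c_\xi=1$, and a non-zero class in $H^1(G,\Ind_F^\Q\xi)$ is ramified at both primes of $F$ above $5$.

Next, $c_1$ is the $5$-rank of the ray class group of $F$ modulo $25$. It is $3$ if $\alpha$ is a fifth power modulo $25$, and $2$ otherwise. For $N=79$ one of the two images of $\alpha$ in $\Z/25\Z$ is $-2$, which is not a fifth power. For $N=739$ we have $\alpha\equiv1\pmod{25}$. Hence
\[h^2(\ad\rhob)=\begin{cases}0&N=79,\\1&N=739.\end{cases}\]

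We claim that in both cases every newform $f'$ of weight $3$ and level $N$ giving rise to $\rhob$ is a conjugate of $f$. As $\rhob|_{G_5}$ is reducible, $f'$ is ordinary \cite[Theorem 2.6]{Edixhoven}. Its representation is thus a point of the universal ring $R^{\mathrm{ord}}$ for deformations with a $G_5$-stable line lifting the ramified line of $\rhob|_{G_5}$. Choose a basis in which $\rhob$ is diagonal over $F$, and put $J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Then $\rho\mapsto\eta\otimes J\rho J^{-1}$ defines an involution of $R^{\mathrm{ord}}$.

The $(-1)$-eigenspace of this involution on the tangent space consists of the classes in $H^1(G,\Ind_F^\Q\xi)$ which vanish at a given prime of $F$ above $5$. We have seen that there is no such non-zero class, so the involution is trivial. Hence $f'$ has complex multiplication by $F$. As its level is $N$, it is one of the five forms above.

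Thus for $N=739$ the prime $\lambda$ is obstructed, although $\ell>k+1$, $\ell\nmid N\varphi(N)$, $N_\omega=N$, and $f$ is congruent only to its conjugates. So $\Cong(f)$ must include such congruences if (\ref{eq:weston}) is to hold. For $N=79$ the form $f$ is congruent to exactly as many newforms, and $\lambda$ is unobstructed.

\end{document}
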